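\documentclass[reqno,11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\Vext}{V_{\textup{ext}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}

\title[Free energy minimizers by duality]{On free energy minimizers for the Vlasov-Schr\"odinger-Poisson system: a short proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

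\begin{document}

\begin{abstract}
The Vlasov-Schr\"odinger-Poisson system describes electrons that move classically in two directions and are quantized in the third. Hong and Jin proved that its generalized free energy has a minimizer of prescribed mass, with a unique potential and finitely many occupied subbands. We give a short proof of their theorem and of their conditional stability result. We minimize a dual functional of the electric and chemical potentials, in the manner of Nier and of Markowich, Rein and Wolansky, and we compare the resulting state with all others by Peierls' inequality. The proof uses no rearrangement, no compactness of quantum states, no elliptic regularity and no earlier existence theorem for the Schr\"odinger-Poisson equation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model description}
In a sufficiently thin semiconductor layer, the motion of electrons across the layer is quantized, while their motion along it can still be treated by kinetic theory. Each transverse energy level then carries its own classical gas, called a subband, and the subbands interact through the electric field.

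Let $\omega\subset\R^2$ be a smooth bounded domain, and write $x=(y,z)$ for a point of $\Omega=\omega\times(0,1)$. A state consists of kinetic distributions $\bff=\{f_j(y,v)\}_{j\ge1}$ on $\omega\times\R^2$ and wave functions $\bchi=\{\chi_j(y,z)\}_{j\ge1}$ on $\Omega$. Its densities and its mass are
\[
\rho_{f_j}=\int_{\R^2}f_j\,dv,\qquad
\rho_{(\bff,\bchi)}=\sum_{j=1}^\infty\rho_{f_j}|\chi_j|^2,\qquad
\cM(\bff)=\sum_{j=1}^\infty\iint_{\omega\times\R^2}f_j\,dydv.
\]
The potential $U_\rho$ of a density $\rho$ solves $-\Delta U_\rho=\rho$, with the Dirichlet condition on $\partial\omega\times(0,1)$ and the Neumann condition on $\omega\times\{0,1\}$. Precisely, let $H^1_\omega$ be the space of real functions in $H^1(\Omega)$ vanishing on $\partial\omega\times(0,1)$. By Poincar\'e's inequality it is a Hilbert space with norm $\|\nabla\cdot\|_{L^2(\Omega)}$, and $U_\rho\in H^1_\omega$ is determined by
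\begin{equation}\label{Poisson}
\int_\Omega\nabla U_\rho\cdot\nabla\varphi\,dx=\int_\Omega\rho\varphi\,dx\qquad\textup{for all }\varphi\in H^1_\omega.
\end{equation}
For a real $W\in L^2(0,1)$, let $H[W]=-\frac12\partial_z^2+W$ be the Dirichlet Schr\"odinger operator on $(0,1)$, with quadratic form
\[
q_W(\chi)=\int_0^1\Big(\frac12|\partial_z\chi|^2+W|\chi|^2\Big)dz,\qquad\chi\in H_0^1(0,1).
\]
In the Vlasov-Schr\"odinger-Poisson system, $(\lambda_j(t,y),\chi_j(t,y,\cdot))$ is the $j$-th eigenpair of $H[(U_{\rho_{(\bff,\bchi)}}+\Vext)(t,y,\cdot)]$, where $\Vext$ is a given external potential, and
\begin{equation}\label{Vlasov}
\partial_tf_j+v\cdot\nabla_yf_j-\nabla_y\lambda_j\cdot\nabla_vf_j=0.
\end{equation}
Weak solutions with inflow boundary data were studied by Ben Abdallah and M\'ehats \cite{BM}. Hong and Jin \cite{HJ} considered specular reflection at $\partial\omega$. In that case the flow formally conserves the mass and, for a temperature $T\ge0$ and a Casimir function $\beta$, the \textit{free energy}
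\[
\cF(\bff,\bchi)=\cF_0(\bff,\bchi)+\frac12\|\nabla U_{\rho_{(\bff,\bchi)}}\|_{L^2(\Omega)}^2,
\]
whose non-interacting part is
\[
\cF_0(\bff,\bchi)=\sum_{j=1}^\infty\iint_{\omega\times\R^2}\Big\{\Big(\frac{|v|^2}{2}+q_{\Vext(y,\cdot)}\big(\chi_j(y,\cdot)\big)\Big)f_j+T\beta(f_j)\Big\}dydv.
\]

\subsection{Statement of the main result}
Our purpose is to give a short proof of the results of \cite{HJ} on the minimization of $\cF$. The setting is as follows.

\begin{definition}[Admissible pairs]
A pair $(\bff,\bchi)$ of sequences of measurable functions is admissible if $0\le f_j\le1$ for all $j$, if $\cM(\bff)<\infty$, and if for every $y\in\omega$ the functions $\chi_j(y,\cdot)$ belong to $H_0^1(0,1)$ and are orthonormal in $L^2(0,1)$.
\end{definition}

\begin{assumption}\label{assumption}\
\begin{enumerate}[$(i)$]
\item $\Vext\in L^2(\Omega)$ and $\Vext\ge0$.
\item The function $\beta:[0,1]\to[0,\infty)$ is differentiable and strictly convex, with $\beta(0)=0$.
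\end{enumerate}
\end{assumption}

Condition $(i)$ is weaker than that of \cite{HJ}, where $\Vext\in C(\overline\Omega)\cap C^1(\Omega)$. We set $\cF=+\infty$ when $\cF_0=+\infty$. In every other case the potential exists (Lemma \ref{lem: potential}), so $\cF$ is defined on all admissible pairs. The variational problem is
\[
\cF_{\min}(M)=\inf\big\{\cF(\bff,\bchi):\ (\bff,\bchi)\textup{ is admissible and }\cM(\bff)=M\big\}.
\]
Its solution involves the occupation function $\tilde\beta$. For $T=0$, this is the indicator function of $[0,\infty)$. For $T>0$, it is
\[
\tilde\beta(s)=\begin{cases}
0&\textup{if }s\le T\beta'(0),\\
(\beta')^{-1}(s/T)&\textup{if }T\beta'(0)<s<T\beta'(1),\\
1&\textup{if }s\ge T\beta'(1).
\end{cases}
\]

\begin{theorem}[Minimization of the free energy; {\cite[Theorem 1.4]{HJ}}]\label{thm: main}
Let $M>0$ and $T\ge0$, and suppose that Assumption \ref{assumption} holds.
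\begin{enumerate}[$(1)$]
\item (Existence) The infimum $\cF_{\min}(M)$ is attained by an admissible pair $(\bff^*,\bchi^*)$.
\item (Uniqueness) Every minimizer has the potential $U^*=U_{\rho_{(\bff^*,\bchi^*)}}$.
\item (Self-consistent equation) There is $\mu>0$ such that
\[
f_j^*(y,v)=\tilde\beta\Big(\mu-\frac{|v|^2}{2}-\lambda_j^*(y)\Big),
\]
where $(\lambda_j^*(y),\chi_j^*(y,\cdot))$ is the $j$-th eigenpair of $H[(U^*+\Vext)(y,\cdot)]$.
\item (Monotone finite subband structure) We have $f_j^*(y,v)\ge f_{j+1}^*(y,v)$, and the inequality is strict unless both values are $0$ or both are $1$. Also, $\rho_{f_j^*}(y)>\rho_{f_{j+1}^*}(y)$ whenever $\rho_{f_j^*}(y)>0$. Finally, $f_j^*\equiv0$ for $j>\frac{\sqrt{2\mu}}{\pi}$, and in particular for $j\ge\frac{\sqrt{3\mu}}{\pi}$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{HJ}, the sequence $f_j^*(y,v)$ is called strictly decreasing without qualification. This has to be read as in (4). The sequence is eventually zero, and the value $1$ can also be repeated (Remark \ref{rem: saturation}).
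\end{remark}

The same argument gives the stability theorem of \cite{HJ}. It remains conditional, in that the existence of a conservative solution is a hypothesis.

\begin{theorem}[Conditional stability; {\cite[Theorem 1.7]{HJ}}]\label{thm: stability}
Let $(\bff(t),\bchi(t))$ be a family of admissible pairs along which $\cM$ and $\cF$ are constant, for instance a global weak solution that conserves them. If
\[
|\cM(\bff(0))-M|\le\delta\quad\textup{and}\quad|\cF(\bff(0),\bchi(0))-\cF_{\min}(M)|\le\delta,
\]
then
\[
\sup_t\|\nabla(U_{\rho_{(\bff(t),\bchi(t))}}-U^*)\|_{L^2(\Omega)}^2\le2(1+\mu)\delta.
\]
\end{theorem}

\subsection{Idea of the proof}
The only earlier proof known to us, that of \cite{HJ}, works with a minimizing sequence of pairs $(\bff,\bchi)$. Such a sequence need not be compact, because $\cF$ controls neither the labels $j$ nor the oscillation of $\chi_j$ in $y$. Hong and Jin therefore improve it three times: by a rearrangement, by minimizing in $\bff$, and by minimizing in $\bchi$ with the help of an existence theorem from \cite{BM}. They then pass to the limit using elliptic estimates and the Arzel\`a-Ascoli theorem.

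We never take a limit of pairs. The state in Theorem \ref{thm: main} (3) is determined by one function $U^*$ and one number $\mu$, so we look for these directly.
\begin{enumerate}[(\textup{Step }1)]
\item We minimize an explicit functional $\cJ(U,\mu)$ on $H^1_\omega\times\R$. Its Euler-Lagrange equations are the Poisson equation and the mass constraint.
\item We complete a square in the field energy. This reduces the minimality of the resulting pair to an inequality for the fixed operator $H[(U^*+\Vext)(y,\cdot)]$, which follows from Bessel's inequality. The leftover square gives uniqueness and stability.
\end{enumerate}

\begin{remark}[Origin of the method]
Constructing Schr\"odinger-Poisson equilibria by minimizing a functional of the potential goes back to Nier \cite{Nier}, and it was used for subband models in \cite{BM,BMV}. The closest work is that of Markowich, Rein and Wolansky \cite{MRW} on the purely quantum system. They use a dual functional of the potential and the Fermi level, a trace inequality, and the completion of the square. Lemmas \ref{lem: Peierls} and \ref{lem: dual} and Proposition \ref{prop: coercivity} below are adapted from their Lemma 3, Theorem 2 and Theorem 1, respectively. Lemma \ref{lem: Peierls} is a form of Peierls' inequality \cite{Peierls}, and an estimate like Proposition \ref{prop: coercivity} is obtained by rearrangement in \cite[Lemma 5.3]{HJ}. Our contribution is the observation that this scheme, applied at each point $(y,v)$ of phase space, solves the hybrid problem outright. Apart from basic facts on Sobolev spaces, the only result we quote is the textbook Lemma \ref{lem: spectral}.
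\end{remark}

\subsection{Organization of the paper}
Section \ref{sec: basic} contains the elementary inequalities. Step 1 is carried out in Section \ref{sec: dual}. Step 2 and the proofs of both theorems are in Section \ref{sec: proof}.

\section{Basic inequalities for subbands}\label{sec: basic}

\subsection{Occupation numbers}
Define
\begin{equation}\label{def G}
G(s)=\max_{0\le\theta\le1}\big\{s\theta-T\beta(\theta)\big\},\qquad s\in\R.
\end{equation}
The maximum is attained at $\theta=\tilde\beta(s)$, and only there if $s\ne0$. As a maximum of affine functions with slopes in $[0,1]$, the function $G$ is convex, non-decreasing and $1$-Lipschitz. Taking $\theta=0$ and $\theta=1$, and using $\beta\ge0$, we get
\begin{equation}\label{bounds G}
\max\{0,s-T\beta(1)\}\le G(s)\le\max\{0,s\}.
\end{equation}
Since $\beta'$ is continuous and strictly increasing with $\beta'(0)\ge0$, the function $\tilde\beta$ is non-decreasing, vanishes for $s<0$, and is continuous for $s\neq0$. By \eqref{def G},
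\[
\tilde\beta(s)(s'-s)\le G(s')-G(s)\le\tilde\beta(s')(s'-s),
\]
so $G'(s)=\tilde\beta(s)$ for $s\ne0$. All of this includes the case $T=0$, where $G(s)=\max\{0,s\}$.

\subsection{The one-dimensional Schr\"odinger operator}
We recall the following facts; see \cite[Chapters 1 and 2]{PT}, and \cite[Theorem 12.1]{LL} for the min-max principle, which gives $(ii)$.

\begin{lemma}[Standard spectral facts]\label{lem: spectral}
Let $W,w\in L^2(0,1)$ be real.
\begin{enumerate}[$(i)$]
\item The operator $H[W]$ has simple eigenvalues $\lambda_1[W]<\lambda_2[W]<\cdots\to\infty$. Its real normalized eigenfunctions $\chi_k[W]$, with the sign fixed by $\partial_z\chi_k[W](0)>0$, form an orthonormal basis of $L^2(0,1)$, and
\[
q_W(\chi)=\sum_{k=1}^\infty\lambda_k[W]\,|\langle\chi,\chi_k[W]\rangle|^2\qquad\textup{for }\chi\in H_0^1(0,1).
\]
\item The eigenvalue $\lambda_k[W]$ is non-decreasing in $W$. Moreover, $\lambda_k[0]=\frac{\pi^2k^2}{2}$,
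\[
|\lambda_k[W+w]-\lambda_k[W]|\le\|w\|_{L^\infty},\qquad
\lambda_1[W]\le q_W(\sqrt2\sin\pi z)\le\frac{\pi^2}{2}+2\|W\|_{L^1}.
\]
\item The map $W\mapsto(\lambda_k[W],\chi_k[W])$ is continuous from $L^2(0,1)$ to $\R\times C([0,1])$, and
\[
\frac{d}{d\tau}\Big|_{\tau=0}\lambda_k[W+\tau w]=\int_0^1w\,\chi_k[W]^2\,dz.
\]
\end{enumerate}
\end{lemma}

For functions in $L^2(\Omega)$, we always choose a representative whose slices at every $y\in\omega$ lie in $L^2(0,1)$. By $(iii)$, the eigenvalues and eigenfunctions associated with these slices are measurable on $\omega$ and $\Omega$, respectively.

\subsection{Peierls' inequality}
The next lemma takes the place of all the rearrangements in \cite{HJ}, because its left side does not depend on the order of the $\chi_j$.

\begin{lemma}[Peierls' inequality]\label{lem: Peierls}
Let $W\in L^2(0,1)$ be real, let $a\in\R$, and let $\{\chi_j\}_{j\ge1}\subset H_0^1(0,1)$ be orthonormal in $L^2(0,1)$. Then
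\[
\sum_{j=1}^\infty G\big(a-q_W(\chi_j)\big)\le\sum_{k=1}^\infty G\big(a-\lambda_k[W]\big).
\]
\end{lemma}

\begin{proof}
Put $p_{jk}=|\langle\chi_j,\chi_k[W]\rangle|^2$. Then $\sum_kp_{jk}=1$ by Parseval's identity, and $\sum_jp_{jk}\le1$ by Bessel's inequality. For $0\le\theta\le1$,
\begin{equation}\label{one band}
\begin{aligned}
\big(a-q_W(\chi_j)\big)\theta-T\beta(\theta)
&=\sum_{k=1}^\infty p_{jk}\big\{(a-\lambda_k[W])\theta-T\beta(\theta)\big\}\\
&\le\sum_{k=1}^\infty p_{jk}\,G\big(a-\lambda_k[W]\big).
\end{aligned}
\end{equation}
Maximize in $\theta$ and sum over $j$, using $G\ge0$.
\end{proof}

As a first application, we check that the free energy is well defined.

\begin{lemma}[Existence of the potential]\label{lem: potential}
Let $(\bff,\bchi)$ be admissible with $\cF_0(\bff,\bchi)<\infty$, and let $\rho=\rho_{(\bff,\bchi)}$. Then $\rho\varphi\in L^1(\Omega)$ for all $\varphi\in H^1_\omega$, and \eqref{Poisson} has a unique solution.
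\end{lemma}

\begin{proof}
Let $\|\nabla\varphi\|_{L^2(\Omega)}\le1$ and $m(y)=\|\varphi(y,\cdot)\|_{L^\infty(0,1)}$. Since $m^3\le\int_0^1(|\varphi|^3+3\varphi^2|\partial_z\varphi|)dz$, Sobolev's inequality gives $\|m\|_{L^3(\omega)}\le C$. Use \eqref{def G} with $\theta=f_j$ and $s=m-\frac{|v|^2}{2}-q_0(\chi_j)$, then Lemma \ref{lem: Peierls} with $W=0$, and then \eqref{bounds G}. This gives
\begin{align*}
\int_\Omega\rho|\varphi|\,dx\le\sum_{j=1}^\infty\iint mf_j\,dydv
&\le\cF_0(\bff,\bchi)+\sum_{k=1}^\infty\iint G\Big(m-\frac{|v|^2}{2}-\frac{\pi^2k^2}{2}\Big)dydv\\
&\le\cF_0(\bff,\bchi)+\sqrt2\int_\omega m^{5/2}dy.
\end{align*}
Thus $\rho$ defines a bounded functional on $H^1_\omega$, and the Riesz representation theorem applies.
\end{proof}

\section{Construction of a self-consistent pair: the dual problem}\label{sec: dual}

In this section, we solve the equations in Theorem \ref{thm: main} (3), without yet asking whether the solution minimizes $\cF$.

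\begin{proposition}[Self-consistent pair]\label{prop: pair}
There exist a non-negative $U^*\in H^1_\omega$ and a number $\mu>0$ with the following property. Put $W_y=(U^*+\Vext)(y,\cdot)$ and
\begin{equation}\label{def pair}
\lambda_j^*(y)=\lambda_j[W_y],\quad\chi_j^*(y,\cdot)=\chi_j[W_y],\quad f_j^*(y,v)=\tilde\beta\Big(\mu-\frac{|v|^2}{2}-\lambda_j^*(y)\Big).
\end{equation}
Then $(\bff^*,\bchi^*)$ is admissible, $\cM(\bff^*)=M$, $U_{\rho_{(\bff^*,\bchi^*)}}=U^*$ and $\cF(\bff^*,\bchi^*)<\infty$.
\end{proposition}

\subsection{Minimization of the dual functional}
For $(U,\mu)\in H^1_\omega\times\R$, define
\begin{align*}
\cP(U,\mu)&=\sum_{j=1}^\infty\iint_{\omega\times\R^2}G\Big(\mu-\frac{|v|^2}{2}-\lambda_j[(U+\Vext)(y,\cdot)]\Big)dydv\in[0,\infty],\\
\cJ(U,\mu)&=\frac12\|\nabla U\|_{L^2(\Omega)}^2+\cP(U,\mu)-\mu M.
\end{align*}

\begin{lemma}[Existence of a dual minimizer]\label{lem: dual}
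The functional $\cJ$ attains a finite minimum on $H^1_\omega\times\R$ at a point $(U^*,\mu)$ with $U^*\ge0$.
\end{lemma}

\begin{proof}
Let $B\subset\R^2$ be a disc with $|\omega||B|=2M$. In $\cP$, keep only $j=1$ and $v\in B$. The bound $G(s)\ge s-T\beta(1)$ and Lemma \ref{lem: spectral} $(ii)$ give
\[
\cP(U,\mu)\ge2M\mu-C\big(1+\|U\|_{L^1(\Omega)}\big),
\]
with $C$ independent of $(U,\mu)$. We use this for $\mu\ge0$, and $\cP\ge0$ for $\mu<0$. By Poincar\'e's inequality,
\[
\cJ(U,\mu)\ge\frac12\|\nabla U\|_{L^2(\Omega)}^2+M|\mu|-C\big(1+\|\nabla U\|_{L^2(\Omega)}\big).
\]
Since $\cJ(0,0)=0$, the infimum is finite, and a minimizing sequence $(U_n,\mu_n)$ is bounded.

By Rellich's theorem, along a subsequence, $\mu_n\to\mu$ and $U_n\to U$ weakly in $H^1_\omega$ and strongly in $L^2(\Omega)$. Along a further subsequence, $U_n(y,\cdot)\to U(y,\cdot)$ in $L^2(0,1)$ for a.e.\ $y$. The continuity of the eigenvalues and Fatou's lemma give $\cP(U,\mu)\le\liminf\cP(U_n,\mu_n)$. Hence $(U,\mu)$ is a minimizer.

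Finally, replacing $U$ by $U^*=|U|$ preserves $\|\nabla U\|_{L^2(\Omega)}$. It does not lower any eigenvalue, so it does not increase $\cP$.
\end{proof}

\subsection{Proof of Proposition \ref{prop: pair}}
Take $(U^*,\mu)$ from Lemma \ref{lem: dual}, define $(\bff^*,\bchi^*)$ by \eqref{def pair}, and write $\rho^*=\rho_{(\bff^*,\bchi^*)}$. Since $W_y\ge0$, we have $\lambda_j^*\ge\frac{\pi^2j^2}{2}$. Therefore
\begin{equation}\label{support}
f_j^*(y,v)\ne0\quad\Longrightarrow\quad\frac{|v|^2}{2}+\frac{\pi^2j^2}{2}\le\frac{|v|^2}{2}+\lambda_j^*(y)\le\mu.
\end{equation}
Only a bounded set of $(j,v)$ is thus occupied, and the pair is admissible. Where $f_j^*(y,v)\neq0$, we also have
\[
\|\chi_j^*(y,\cdot)\|_{L^\infty}^2\le\|\partial_z\chi_j^*(y,\cdot)\|_{L^2}^2\le2\lambda_j^*(y)\le2\mu,
\]
so $\rho^*$ is bounded.

Fix $\varphi\in H^1_\omega\cap L^\infty(\Omega)$ and $\nu\in\R$, and put $L=|\nu|+\|\varphi\|_{L^\infty}$. For $|\tau|\le1$, the integrand of $\cP(U^*+\tau\varphi,\mu+\tau\nu)$ is $G(s_j(\tau))$, where
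\[
s_j(\tau)=\mu+\tau\nu-\frac{|v|^2}{2}-\lambda_j[W_y+\tau\varphi(y,\cdot)].
\]
By Lemma \ref{lem: spectral} $(ii)$, the integrand is $L$-Lipschitz in $\tau$, and it vanishes unless $\frac{|v|^2}{2}+\frac{\pi^2j^2}{2}\le\mu+L$. For each $j$ and $y$, we have $s_j(0)\ne0$ for a.e.\ $v$. At such points, Lemma \ref{lem: spectral} $(iii)$ and $G'=\tilde\beta$ give
\[
\frac{d}{d\tau}\Big|_{\tau=0}G(s_j(\tau))=f_j^*\Big(\nu-\int_0^1\varphi|\chi_j^*|^2dz\Big).
\]
By dominated convergence and minimality,
\[
0=\frac{d}{d\tau}\Big|_{\tau=0}\cJ(U^*+\tau\varphi,\mu+\tau\nu)
=\int_\Omega\big(\nabla U^*\cdot\nabla\varphi-\rho^*\varphi\big)dx+\nu\big(\cM(\bff^*)-M\big).
\]
Taking $\varphi=0$ gives $\cM(\bff^*)=M$, and then $\mu>0$ by \eqref{support}. Taking $\nu=0$ gives $U^*=U_{\rho^*}$, because $\rho^*$ is bounded and bounded functions are dense in $H^1_\omega$. Lastly, \eqref{support}, $U^*\ge0$ and $\beta(\theta)\le\beta(1)\theta$ give $\cF_0(\bff^*,\bchi^*)\le(\mu+T\beta(1))M<\infty$.\qed

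\section{Minimality, uniqueness and stability: proof of the main results}\label{sec: proof}

From now on, $U^*$, $\mu$, $W_y$ and $(\bff^*,\bchi^*)$ are those of Proposition \ref{prop: pair}.

\begin{proposition}[Coercivity of the free energy]\label{prop: coercivity}
Every admissible pair with $\cF(\bff,\bchi)<\infty$ satisfies
\begin{equation}\label{coercivity}
\cF(\bff,\bchi)-\cF(\bff^*,\bchi^*)-\mu\big(\cM(\bff)-M\big)\ge\frac12\|\nabla(U_{\rho_{(\bff,\bchi)}}-U^*)\|_{L^2(\Omega)}^2.
\end{equation}
\end{proposition}

\begin{proof}
Write $\rho=\rho_{(\bff,\bchi)}$ and $h_j(y)=q_{W_y}(\chi_j(y,\cdot))$, and set
\begin{align*}
\cD(\bff,\bchi)&=\mu\cM(\bff)-\cF_0(\bff,\bchi)-\int_\Omega\rho U^*dx\\
&=\sum_{j=1}^\infty\iint_{\omega\times\R^2}\Big\{\Big(\mu-\frac{|v|^2}{2}-h_j\Big)f_j-T\beta(f_j)\Big\}dydv.
\end{align*}
The series converges absolutely, since the three terms in the first line are finite and each is a sum of integrals of non-negative functions. By \eqref{Poisson}, $\int_\Omega\rho U^*=\int_\Omega\nabla U_\rho\cdot\nabla U^*$. Completing the square, we obtain
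\begin{equation}\label{square}
\cF(\bff,\bchi)-\mu\cM(\bff)=\frac12\|\nabla(U_\rho-U^*)\|_{L^2(\Omega)}^2-\frac12\|\nabla U^*\|_{L^2(\Omega)}^2-\cD(\bff,\bchi).
\end{equation}
Now apply \eqref{def G}, and then Lemma \ref{lem: Peierls} at each $(y,v)$ with $a=\mu-\frac{|v|^2}{2}$:
\begin{equation}\label{linear problem}
\cD(\bff,\bchi)\le\sum_{j=1}^\infty\iint_{\omega\times\R^2}G\Big(\mu-\frac{|v|^2}{2}-h_j\Big)dydv\le\cP(U^*,\mu)=\cD(\bff^*,\bchi^*).
\end{equation}
The last equality holds because, for the pair $(\bff^*,\bchi^*)$, we have $h_j=\lambda_j^*$ and $f_j^*$ attains the maximum in \eqref{def G}. Subtracting from \eqref{square} the same identity for $(\bff^*,\bchi^*)$ proves \eqref{coercivity}.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}
When $\cM(\bff)=M$, inequality \eqref{coercivity} shows that $\cF(\bff,\bchi)\ge\cF(\bff^*,\bchi^*)$, and that equality forces $U_{\rho_{(\bff,\bchi)}}=U^*$. This proves (1) and (2). Part (3) holds by Proposition \ref{prop: pair}.

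For (4), recall that $\lambda_j^*<\lambda_{j+1}^*$. The function $\tilde\beta$ is non-decreasing and takes each value in $(0,1)$ at most once, which gives the first assertion. Polar coordinates in $v$ yield
\begin{equation}\label{band density}
\rho_{f_j^*}(y)=2\pi\int_{-\infty}^{\mu-\lambda_j^*(y)}\tilde\beta(s)\,ds=2\pi G\big(\mu-\lambda_j^*(y)\big).
\end{equation}
The convex function $G\ge0$ vanishes on $(-\infty,0]$, so it is strictly increasing where it is positive. This gives the second assertion. The last one follows from \eqref{support}.\qed

\subsection{Proof of Theorem \ref{thm: stability}}
For the pair $(\bff(t),\bchi(t))$, the left side of \eqref{coercivity} is independent of $t$. At $t=0$ it is at most $(1+\mu)\delta$.\qed

\subsection{Further remarks}
The proofs are now complete. We close with three comments on the statement of Theorem \ref{thm: main}.

\begin{remark}[All minimizers]
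Parts (3) and (4) describe every minimizer $(\bff,\bchi)$, up to labels, phases and unoccupied states. Indeed, for a minimizer, equality holds throughout \eqref{linear problem}. Hence it holds in \eqref{one band} with $\theta=f_j(y,v)$, for all $j$ and a.e.\ $(y,v)$. The maximizer in \eqref{def G} is unique for $s\ne0$. So, for a.e.\ $y$,
\[
\langle\chi_j(y,\cdot),\chi_k^*(y,\cdot)\rangle\ne0\quad\Longrightarrow\quad f_j(y,\cdot)=f_k^*(y,\cdot)\ \textup{ a.e.}
\]
If $\rho_{f_j}(y)>0$, then (4) allows only one such $k$, and $\chi_j(y,\cdot)$ is a unimodular multiple of $\chi_k^*(y,\cdot)$. The map $j\mapsto k$ is injective by orthogonality. Since the two masses agree, for a.e.\ $y$ it reaches every $k$ with $\rho_{f_k^*}(y)>0$.
\end{remark}

\begin{remark}[Saturation]\label{rem: saturation}
The exception for the value $1$ in (4) is necessary. Take $\Vext=0$. The function $u=\int_0^1U^*dz\ge0$ belongs to $H_0^1(\omega)$, so its essential infimum is $0$. The min-max principle on the span of $\sin\pi z$ and $\sin2\pi z$ gives $\lambda_2^*\le2\pi^2+4u$. Thus $f_1^*=f_2^*=1$ on a set of positive measure as soon as $\mu>2\pi^2+T\beta'(1)$. This happens for all large $M$, because \eqref{support} and \eqref{band density} give $M\le|\omega|(2\mu)^{3/2}$.
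\end{remark}

\begin{remark}[Regularity and stationarity]
Since $\rho^*$ is bounded, even reflection across $z=0,1$ and interior elliptic regularity give $U^*\in C^1(\omega\times[0,1])$. We may use this representative in \eqref{def pair}, and then (3) holds with it at every $y$. If $\Vext$ is Lipschitz, then $\lambda_j^*$ is locally Lipschitz by Lemma \ref{lem: spectral} $(ii)$, so the force in \eqref{Vlasov} is defined. As noted in \cite{HJ}, $f_j^*$ is a function of $\frac{|v|^2}{2}+\lambda_j^*(y)$, and it is therefore a stationary weak solution of \eqref{Vlasov} with specular reflection.
\end{remark}

\end{document}
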